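\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathcal]{eucal}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\ch}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\cls}{\operatorname{cls}}
\newcommand{\tone}{tame$_{\mathbf 1}$}
\newcommand{\ttwo}{tame$_{\mathbf 2}$}

\begin{document}

\title[$G_\delta$-points and the hierarchy of tame systems]
{$G_\delta$-points of Rosenthal compacta and the hierarchy of tame
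dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bourgain proved in 1978 that the $G_\delta$-points of a Rosenthal compactum
are dense. We show that they need not be comeager, and need not even have the
Baire property. The counterexample is the minimal left ideal in the enveloping
semigroup of a null Toeplitz system. This ideal is not a continuous image of
any first countable compactum. Hence a tame system need not be a factor of a
\tone{} system, which answers a question of Glasner and Megrelishvili.
In the positive direction we characterize the minimal \ttwo{} systems of an
arbitrary group. Apart from the equicontinuous ones, they are the almost
automorphic systems with exactly two minimal idempotents which are interchanged
by inversion in the acting group.
\end{abstract}

\subjclass[2020]{Primary 37B05; Secondary 54H15, 54H05, 54D30}
\keywords{almost automorphic system, enveloping semigroup, $G_\delta$-point,
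null system, Rosenthal compactum, tame system, Toeplitz system}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Our starting point is the general problem which Glasner and Megrelishvili
pursue in \cite{GM}.

\begin{problem}\label{theme}
What does the topology of the enveloping semigroup $E=E(X,T)$ reveal about a
compact metric dynamical system $(X,T)$?
\end{problem}

Two complete answers are known. The space $E$ is metrizable exactly when the
system is hereditarily nonsensitive, which for a minimal system means
equicontinuous \cite{GMU}. It is a Rosenthal compactum exactly when the system
is tame \cite{GM06}. Guided by Todor\v{c}evi\'{c}'s work on Rosenthal compacta
\cite{T}, the authors of \cite{GM} inserted two classes between these.

\begin{defin}[\cite{GM}]
A compact metric system is \emph{\tone{}} when $E$ is first countable, and
\emph{\ttwo{}} when $E$ is hereditarily separable.
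\end{defin}

These classes have been studied through examples and sufficient conditions
\cite{GM,Cod}. The first natural task is to solve Problem \ref{theme} for them,
and we do this for minimal \ttwo{} systems.

A second task is to measure the gap between tame and \tone{}. The \tone{}
property can be lost on passing to a factor. In several basic examples the
failure of first countability has precisely this origin: the action of
$\mathrm{GL}(d,\R)$ on the projective space is not \tone{} \cite{E}, but its
double cover is \cite{Ak}. This suggests the following.

\begin{question}[{\cite[Question 8.13]{GM}}]\label{q:ext}
Is every point transitive metric tame system a factor of a point transitive
\tone{} system?
\end{question}

Behind both tasks lies an older question on how far a Rosenthal compactum can
be from first countable. By Bourgain's theorem \cite{Bour} its
$G_\delta$-points are dense, and it follows that they form a non-meager set.
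The next step is recorded as open in Debs' survey \cite{Debs}, and again in
\cite[Section 1]{GM}.

\begin{question}\label{q:Bour}
Is the set of $G_\delta$-points of a Rosenthal compactum comeager?
Does it have the Baire property?
\end{question}

We answer Questions \ref{q:ext} and \ref{q:Bour} in the negative, in ZFC, by
means of a single minimal subshift.

\subsection*{Preliminaries}

Compact spaces are Hausdorff. A \emph{system} $(X,T)$ is an action of a group
$T$ by homeomorphisms on a compact space $X$. We use the same letter for
$t\in T$ and for the homeomorphism it defines. The enveloping semigroup
$E=E(X)$ is the closure of these maps in $X^X$. Multiplication on the right by
a fixed element of $E$ is continuous. If $X$ is metric then $E$ is separable.
If $Y$ is a factor or a subsystem of $X$ then $E(Y)$ is a continuous image of
$E(X)$.

A minimal metric system is \emph{almost automorphic} if there is a factor map
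$\pi\colon X\to Y$ onto an equicontinuous system such that
$Y_0=\{y: |\pi^{-1}(y)|=1\}$ is a dense $G_\delta$ set. A \emph{Rosenthal
compactum} is a space homeomorphic to a pointwise compact set of Baire class 1
functions on a Polish space. In a compact space a point is $G_\delta$ iff it
has a countable local base.

We will use the following known results.

\begin{enumerate}
\item[(F1)] A metric system is tame iff $E$ is a Rosenthal compactum. Then $E$
is Fr\'echet--Urysohn and consists of Borel maps \cite{GM06,GMU}. Every
\ttwo{} system is \tone{}, and every \tone{} system is tame
\cite[Proposition 0.6]{GM}.

\item[(F2)] A minimal metric tame system with an invariant probability measure
is almost automorphic \cite[Corollary 5.4]{G18}.

\item[(F3)] Let $T$ act affinely on a compact convex set $Q$ which has no
proper nonempty closed convex invariant subset. Then the closure of the set of
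extreme points of $Q$ is a minimal proximal system \cite[Chapter III]{G76}.

\item[(F4)] Let $X$ be minimal. Every minimal left ideal of $E$ contains, for
each $x\in X$, an idempotent fixing $x$. Two points are proximal iff they are
identified by all the elements of some minimal left ideal. If proximality is
transitive then the minimal left ideal is unique \cite[Chapter 6]{Au}.

\item[(F5)] A family $\C$ of subsets of a set $S$ \emph{shatters} $F\subset S$
if every subset of $F$ is a trace $C\cap F$ with $C\in\C$. It is a \emph{VC
class} if the sizes of the finite shattered sets are bounded. This holds iff
the number of traces on $N$-element sets is bounded by a polynomial in $N$
\cite{Sa}. In that case the number of atoms determined by $N$ members of $\C$
is also bounded by a polynomial in $N$ \cite{As}.

\item[(F6)] A cascade is \emph{null} if its topological sequence entropy
vanishes along every sequence. Null systems are tame. A subshift
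$X\subset\{0,1\}^\Z$ is null iff it is a VC class of subsets of $\Z$; see
\cite{KL}.
\end{enumerate}

\subsection*{The main results}

\begin{enumerate}
\item There is a separable Rosenthal compactum in which the $G_\delta$-points
and the remaining points are both non-meager in every nonempty open set
(Theorem \ref{t:Bour}). This settles Question \ref{q:Bour}.

\item There is a null Toeplitz subshift whose enveloping semigroup is not a
continuous image of any first countable compactum (Theorem \ref{t:Toep}).
Thus Question \ref{q:ext} has a negative answer already for minimal null
cascades, and even if arbitrary extensions are allowed.

\item For an arbitrary group $T$, a minimal metric system which is not
equicontinuous is \ttwo{} iff it is almost automorphic, has exactly two minimal
idempotents $u,v$, and $t_\lambda\to u$ is equivalent to
$t_\lambda^{-1}\to v$ (Theorem \ref{t:two}).

\item Every \ttwo{} system carries an invariant probability measure (Theorem
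\ref{t:meas}). The reason is that no nontrivial minimal proximal system is
\tone{} (Theorem \ref{t:prox}).

\item The maximal subgroups of a minimal left ideal need not be homeomorphic
(Corollary \ref{c:groups}). This answers \cite[Question 10.3]{GM}.
\end{enumerate}

The counterexamples in Sections \ref{s:VC}--\ref{s:Bour} are independent of
Sections \ref{s:prox} and \ref{s:two}.

\section{Proximal systems and invariant measures}\label{s:prox}

First countability of $E$ is known to fail for projective spaces \cite{E}, for
boundaries of non-elementary hyperbolic groups and for the circle with its
orientation preserving homeomorphisms \cite[Sections 6 and 8]{GM}, and for
Wa\.zewski dendrites \cite{Cod}. In each case the proof exhibits uncountably
many special elements of $E$. Minimality and proximality already suffice.

\begin{thm}\label{t:prox}
Let $(X,T)$ be a minimal proximal system with more than one point. Then $E$ is
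not first countable.
\end{thm}

\begin{proof}
By (F4), $E$ contains a constant map $p$, say with value $a$. Suppose that
$\{U_n\}$ is a countable base of open neighborhoods of $p$. Fix a closed
neighborhood $V\ne X$ of $a$. The sets
$$
X_n=\{x\in X:\ tx\in V \text{ for every } t\in T \text{ which lies in } U_n\}
$$
are closed and cover $X$. By Baire's theorem some $X_n$ has nonempty interior,
so $X=s_1X_n\cup\dots\cup s_mX_n$ for suitable $s_i\in T$. Since $ps_i=p$, the
set $\{q\in E: qs_i\in U_n \text{ for all } i\}$ is a neighborhood of $p$. It
therefore contains some $t\in T$. Then $tX\subset V$, which is impossible for a
homeomorphism of $X$.
\end{proof}

\begin{thm}\label{t:meas}
Let $T$ be any group.
\begin{enumerate}
\item Every \ttwo{} affine action of $T$ on a metrizable compact convex set has
a fixed point.
\item Every \ttwo{} system $(X,T)$ has an invariant probability measure.
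\item Every minimal \ttwo{} system is almost automorphic.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take a minimal nonempty closed convex invariant subset $Q$, and let $Z$ be
the closure of its set of extreme points. Hereditary separability passes to
continuous images, so $Z$ is \ttwo{}, and hence \tone{}. By (F3) and Theorem
\ref{t:prox}, $Z$ is a single point.

(2) We apply (1) to the space $P(X)$ of probability measures. For this it is
enough to know that $E(P(X))$ is a continuous image of $E(X)$. This property of
tame systems goes back to K\"ohler \cite{Koh}, and here is the argument. By
(F1) each $p\in E(X)$ pushes measures forward. For fixed $\mu$ the map
$p\mapsto p_*\mu$ is sequentially continuous, by dominated convergence. It is
continuous because $E(X)$ is Fr\'echet--Urysohn. So $p\mapsto p_*$ maps $E(X)$
continuously onto $E(P(X))$.

(3) Combine (2) with (F2).
\end{proof}

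\begin{remark}
Statements (2) and (3) fail for \tone{} systems, as the action of
$\mathrm{GL}(d,\R)$ on the sphere, $d\ge2$, shows; see \cite{Ak} and
\cite[Example 5.8]{GM}.
\end{remark}

\section{The minimal left ideal of an almost automorphic system}\label{s:M}

In this section $(X,T)$ is almost automorphic and $\pi\colon X\to Y$ is the
corresponding factor map. Then $K=E(Y)$ is a compact metrizable group which
acts transitively on $Y$. We denote its identity by $e$, and the image of
$p\in E(X)$ in $K$ by $\bar p$.

Two points of $X$ are proximal iff they lie in the same fiber of $\pi$. So by
(F4) there is a unique minimal left ideal $M\subset E(X)$, and
\begin{equation}\label{collapse}
\text{every $p\in M$ is constant on every fiber of $\pi$.}
\end{equation}
The map $p\mapsto\bar p$ sends $M$ onto $K$. For $B\subset K$ we put
$M_B=\{p\in M:\bar p\in B\}$. Let $J$ be the set of idempotents of $M$, that
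is, of minimal idempotents. The algebraic part of the next lemma is well known;
compare \cite[Section 9]{GM}.

\begin{lem}\label{l:M}\
\begin{enumerate}
\item $J=M_{\{e\}}$, and $\pi^{-1}(\pi(x))=Jx$ for every $x\in X$.
\item For $p\in M$ and $k\in K$ put $p\cdot k=pq$, where $q\in E(X)$ is any
element with $\bar q=k$. This is a right action of $K$ on $M$ by
homeomorphisms, and $p\cdot k$ lies over $\bar pk$. The orbit of $w\in J$ is
$wM$, and these orbits partition $M$.
\item Every nonempty open subset of $M$ contains $M_B$ for some nonempty open
set $B\subset K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Idempotents lie over $e$. Conversely, if $p\in M$ and $\bar p=e$, then $px$
and $x$ lie in the same fiber, so $ppx=px$ by \eqref{collapse}. If
$\pi(x')=\pi(x)$, choose $w\in J$ fixing $x'$; then $x'=wx'=wx$. The inclusion
$Jx\subset\pi^{-1}(\pi(x))$ is clear.

(2) By \eqref{collapse} the product $pq$ depends only on $p$ and $\bar q$. It
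is continuous in $p$, and it belongs to $M$ since $q$ can be taken in $M$. The
identities $p\cdot e=p$ and $(p\cdot k)\cdot l=p\cdot(kl)$ are immediate. The
orbit of $p$ is $pM$, and it meets $J$ in the single point
$p\cdot\bar p^{\,-1}$.

(3) We may assume that the open set is
$O=\{p\in M: px_i\in V_i,\ 1\le i\le n\}$ with $V_i\subset X$ open. Choose a
closed set $F\subset O$ with nonempty interior. Finitely many $T$-translates of
$F$ cover $M$, so the image of $F$ in $K$ has nonempty interior. The orbit maps
$K\to Y$ are open, so the set of those $k$ for which $k\pi(x_i)\in Y_0$ for all
$i$ is comeager. Pick such a $k$ in the image of $F$. All points of $M_{\{k\}}$
agree at $x_1,\dots,x_n$, and one of them belongs to $O$. Thus
$M_{\{k\}}\subset O$. Now let $B$ be the complement of the image of
$M\setminus O$.
\end{proof}

\section{When is a minimal system \texorpdfstring{\ttwo{}}{tame2}?}\label{s:two}

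\begin{thm}\label{t:two}
Let $T$ be any group, and let $(X,T)$ be a minimal metric system which is not
equicontinuous. The following conditions are equivalent:
\begin{enumerate}
\item $(X,T)$ is \ttwo{}.
\item $(X,T)$ is almost automorphic, $E$ has exactly two minimal idempotents
$u,v$, and for every net $(t_\lambda)$ in $T$
\begin{equation}\label{inv}
t_\lambda\to u \iff t_\lambda^{-1}\to v .
\end{equation}
\end{enumerate}
When they hold, $X$ is an at most two-to-one extension of its maximal
equicontinuous factor.
\end{thm}

In the three lemmas below $X$ is almost automorphic, and the notation is that
of Section \ref{s:M}. Fix a bi-invariant metric $\rho$ on $K$, and let $B_r$ be
the open ball of radius $r$ about $e$. Call an open set $U\subset K$
\emph{one-sided} if $e\notin\cls(U\cap U^{-1})$. For an open set $O\subset M$
define the open set
$$
N(O)=\{k\in K:\ M_{\{k\}}\cap\cls O=\emptyset\}.
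$$

\begin{lem}\label{l:disc}
Suppose that $M$ has no uncountable discrete subspace. Then $N(O)$ is one-sided
whenever $O$ meets $J$. Moreover, $|J|\le2$.
\end{lem}

\begin{proof}
Let $w\in O\cap J$, and suppose that $e$ is in the closure of the symmetric
open set $S=N(O)\cap N(O)^{-1}$. Choose recursively $d_n\in S$ and $r_n>0$ with
$$
B_{r_n}d_n\subset S,\qquad \sum_{m>n}\rho(d_m,e)<r_n/2 .
$$
For $\omega\in\{0,1\}^\N$ put
$k_\omega=\lim_n d_n^{\omega_n}\cdots d_2^{\omega_2}d_1^{\omega_1}$.
If $\omega$ and $\omega'$ first differ at $n$, then
$k_\omega k_{\omega'}^{-1}$ is at distance less than $r_n$ from $d_n$ or from
$d_n^{-1}$, and so it belongs to $S$. Hence the open neighborhood
$O\cdot k_{\omega'}$ of $w\cdot k_{\omega'}$ does not contain
$w\cdot k_\omega$. The points $w\cdot k_\omega$ thus form an uncountable
discrete set, a contradiction.

Suppose next that $|J|\ge3$. Take open sets $O_1,O_2,O_3$ which meet $J$ and
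have disjoint closures. Let $N$ be the open set of points which lie in at least
two of the sets $N(O_i)$. Every point of $M$ has a neighborhood which misses
two of the sets $\cls O_i$, so $N$ is dense by Lemma \ref{l:M}(3). Therefore
$N\cap N^{-1}$ is dense. Two-element subsets of $\{1,2,3\}$ always intersect,
whence
$$
N\cap N^{-1}\subset\bigcup_{i=1}^3\bigl(N(O_i)\cap N(O_i)^{-1}\bigr).
$$
So one of the sets $N(O_i)$ is not one-sided, contrary to the first part.
\end{proof}

For the next two lemmas assume that $J$ consists of two points, $u=w_{+1}$ and
$v=w_{-1}$. Every fiber of $M\to K$ then has two points. Choose disjoint open
sets $O_{\pm1}\ni w_{\pm1}$ and, by compactness, $r>0$ with
$M_{B_{2r}}\subset O_{+1}\cup O_{-1}$. Let
$\sigma\colon M_{B_{2r}}\to\{\pm1\}$ be the continuous function which equals
$i$ on $O_i$. By compactness again, the sets
\begin{equation}\label{base}
\{p\in M_{B_\delta}:\ \sigma(p)=i\},\qquad 0<\delta<r,
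\end{equation}
form a local base at $w_i$. Put
$$
U_i=\{k\in B_{2r}:\ \sigma\equiv i\text{ on }M_{\{k\}}\},\qquad
D=B_{2r}\setminus(U_{+1}\cup U_{-1}).
$$
The sets $U_i$ are open. The set $D$ consists of the points over which $\sigma$
takes both values. It contains $e$, and it is nowhere dense by Lemma
\ref{l:M}(3). For a Sturmian system $U_{\pm1}$ are the two sides of $0$ in the
circle and $D=\{0\}$. In general $D$ is a local subgroup, as we now show.

\begin{lem}\label{l:sub}
There is $s\in(0,r)$ such that $\sigma(p\cdot h)=\sigma(p)$ for all
$p\in M_{B_s}$ and $h\in D\cap B_s$. Consequently, for $h,h'\in D\cap B_s$,
$$
\sigma(w_i\cdot h)=i,\qquad h^{-1}\in D,\qquad h'h\in D .
$$
\end{lem}

\begin{proof}
The space $D_0=D\cap B_r$ is locally compact and nonempty. For integers $m>1/r$
and $\ep=\pm1$ let
$$
D_{m,\ep}=\{l\in D_0:\ \sigma(p\cdot l)=\ep\sigma(p)
\text{ for all }p\in M_{B_{1/m}}\}.
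$$
These sets cover $D_0$. Indeed, for $l\in D_0$ the locally constant function
$p\mapsto\sigma(p\cdot l)\sigma(p)$ has the same value at $u$ and at $v$, so it
is constant on some $M_{B_{1/m}}$.

They are also closed in $D_0$. Let $l_n\in D_{m,\ep}$ converge to $l\in D_0$.
If $p\in M_{B_{1/m}}$ and $\bar pl\notin D$, then $\bar pl_n$ eventually lies
in the same set $U_i$ as $\bar pl$. So
$\sigma(p\cdot l)=\sigma(p\cdot l_n)=\ep\sigma(p)$ for large $n$. Since $D$ is
nowhere dense, Lemma \ref{l:M}(3) shows that such points $p$ are dense in
$M_{B_{1/m}}$. By continuity in $p$ we get $l\in D_{m,\ep}$.

Baire's theorem now gives $m$, $\ep$, $l\in D_0$ and $0<s<1/(2m)$ with
$B_sl\subset B_r$ and $D\cap B_sl\subset D_{m,\ep}$. Let $h\in D\cap B_s$. As
$\sigma$ takes both values over $h$ and $l\in D_{m,\ep}$, it takes both values
over $hl$. Hence $hl\in D_{m,\ep}$ too. For $p\in M_{B_s}$ we obtain
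$$
\ep\sigma(p)=\sigma(p\cdot hl)=\sigma((p\cdot h)\cdot l)=\ep\sigma(p\cdot h).
$$
The consequences follow by taking $p$ over $e$, over $h^{-1}$ and over $h'$.
\end{proof}

\begin{lem}\label{l:inv}
The map $p\mapsto(pu,pv)$ embeds $E$ in $M\times M$. Condition \eqref{inv}
holds iff $U_{+1}$ and $U_{-1}$ are both one-sided.
\end{lem}

\begin{proof}
The map is continuous. It is injective because each point of $X$ is fixed by
$u$ or by $v$. It sends $w_i$ to $(w_i,w_i)$. For $t\in T$ the points $tu$ and
$tv$ are distinct, so they make up the fiber over $\bar t$. In view of
\eqref{base},
\begin{equation}\label{conv}
t_\lambda\to w_i\iff
\bar t_\lambda\to e\ \text{ and eventually }\ \bar t_\lambda\in U_i .
\end{equation}
The image of $T$ is dense in $K$. So if $U_i$ is not one-sided, there is a
sequence with $t_n\to w_i$ and $t_n^{-1}\to w_i$, and \eqref{inv} fails.
Conversely, let both sets be one-sided. Since $D\cap B_s$ is symmetric,
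inversion interchanges $U_{+1}$ and $U_{-1}$ near $e$. Then \eqref{conv} gives
\eqref{inv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:two}]
$(1)\Rightarrow(2)$: The system is almost automorphic by Theorem \ref{t:meas},
and $|J|\le2$ by Lemma \ref{l:disc}. The fibers of $\pi$ are the sets $Jx$.
Hence $\pi$ is at most two-to-one, and $|J|=2$ because $X$ is not
equicontinuous. Given $i$, choose an open set $O\ni w_{-i}$ with
$\cls O\subset O_{-i}$. Then $U_i\subset N(O)$, so $U_i$ is one-sided by Lemma
\ref{l:disc}. Now apply Lemma \ref{l:inv}.

$(2)\Rightarrow(1)$: Let $p\in E$ and $k=\bar p$. Say that $p$ has \emph{type}
$(i,j)$ if $pu=w_i\cdot k$ and $pv=w_j\cdot k$. By \eqref{base} and Lemma
\ref{l:inv}, a local base at such a point is given by the open sets
$$
V(p,\delta)=\bigl\{q\in E:\ \bar qk^{-1}\in B_\delta,\ \
\sigma\bigl((qu)\cdot k^{-1}\bigr)=i,\ \
\sigma\bigl((qv)\cdot k^{-1}\bigr)=j\bigr\}.
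$$

Suppose that $E$ has a nonseparable subspace. Choose in it points $p_\alpha$,
$\alpha<\omega_1$, each outside the closure of its predecessors, and put
$k_\alpha=\bar p_\alpha$. After passing to an uncountable set of indices we may
assume that all $p_\alpha$ have the same type $(i,j)$, and that for a single
$\delta>0$
$$
p_\beta\notin V(p_\alpha,\delta)\quad\text{and}\quad
k_\beta k_\alpha^{-1}\in B_\delta\qquad(\beta<\alpha).
$$
Here we may take $\delta<s$ so small that $B_\delta$ misses both sets
$U_{\pm1}\cap U_{\pm1}^{-1}$. If $k_\beta k_\alpha^{-1}$ were in $D$, Lemma
\ref{l:sub} would give $p_\beta\in V(p_\alpha,\delta)$. Thus
\begin{equation}\label{notD}
k_\beta k_\alpha^{-1}\notin D\qquad(\beta<\alpha).
\end{equation}

\textbf{Case 1:} $i=j$. Then $k_\beta k_\alpha^{-1}\in U_{-i}$ whenever
$\beta<\alpha$. As $K$ is second countable, we can fix $\beta<\alpha$ such that
every neighborhood of $k_\beta$, and every neighborhood of $k_\alpha$, contains
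$k_\gamma$ for uncountably many $\gamma$. Since $U_{-i}$ is open, we can choose
$k_{\alpha'}$ near $k_\alpha$, and then $k_{\beta'}$ near $k_\beta$ with
$\beta'>\alpha'$, so that $k_{\beta'}k_{\alpha'}^{-1}\in U_{-i}$. The inverse
of this element is also in $U_{-i}$, because $\alpha'<\beta'$. This contradicts
the choice of $\delta$.

\textbf{Case 2:} $i\ne j$. Now every $q\in V(p_\alpha,\delta)$ satisfies
$\bar qk_\alpha^{-1}\in D\cap B_\delta$. If $q$ also belonged to
$V(p_\beta,\delta)$ for some $\beta<\alpha$, then Lemma \ref{l:sub} would give
$$
k_\beta k_\alpha^{-1}=(\bar qk_\beta^{-1})^{-1}(\bar qk_\alpha^{-1})\in D,
$$
contrary to \eqref{notD}. So the sets $V(p_\alpha,\delta)$ are pairwise
disjoint. This is impossible, since $E$ is separable.
\end{proof}

The theorem accounts for two examples from \cite{GM}. A Sturmian system
satisfies (2), while a product of two disjoint Sturmian systems has fibers with
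four points. It also separates systems which look very much alike.

\begin{ex}\label{e:odd}
Let $G$ be an infinite odometer with generator $\theta$. Let
$f\colon G\setminus\{0\}\to\{\pm1\}$ be locally constant and take both values
in every neighborhood of $0$. Define
$$
X_f=\cls\bigl\{\bigl(g,(f(g+n\theta))_{n\in\Z}\bigr):\ g\notin\Z\theta\bigr\}
\subset G\times\{\pm1\}^\Z .
$$
This cascade is almost automorphic. Its fibers have two points over $\Z\theta$
and one point elsewhere, so it is \tone{} by \cite[Proposition 2.2]{GM}. Fix
$x_0$ over $0$. A minimal idempotent is determined by its value at $x_0$, so
$|J|=2$. For $\sigma(p)$ we can take the zeroth symbol of $px_0$, and then
$U_i$ coincides with $f^{-1}(i)$ near $0$. Hence
$$
X_f\text{ is \ttwo{}}\iff f(-g)=-f(g)\text{ for all $g\neq 0$ near }0 .
$$
\begin{enumerate}
\item Let $G=\Z_2$ be the group of $2$-adic integers. The period doubling
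system is given by $f(2^nz)=(-1)^n$ for odd $z$. It is not \ttwo{}.
\item The paperfolding system is given by $f(2^nz)=\pm1$ for
$z\equiv\pm1\pmod 4$. It is \ttwo{}.
\item Let $G=\prod_n\Z/p_n\Z$, with $p_n$ distinct large primes. Put
$f(g)=f_n(g_n)$, where $g_n$ is the first nonzero coordinate of $g$. Take for
$f_n$ an odd function such that $f_n(1)f_n(2)\cdots f_n((p_n-1)/2)$ contains
every word of length $n$. Then $X_f$ is \ttwo{}. It is not null, since all
patterns occur on any $n$ integers which are divisible by the preceding primes
and are congruent to $1,\dots,n$ modulo $p_n$.
\end{enumerate}
\end{ex}

\section{A Rosenthal compactum which is not an image of a first countable
compactum}\label{s:VC}

The typical Rosenthal compactum which is not first countable, the one-point
compactification of a discrete set of size continuum, is an image of the
Alexandroff duplicate of the Cantor set. Moreover, by a theorem of Pol (see
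\cite{AT}), separable Rosenthal compacta share with the images of first
countable compacta the property of being bisequential. So a finer obstruction
is needed. Ours is a diagonalization of convergent sequences in the spirit of
Arhangel'skii's property $\alpha_1$.

Call a set of $k$-tuples \emph{tree-like} if any two of its members which agree
in some coordinate agree in all the earlier coordinates. We define countable
sets $P_k$, the \emph{levels}, which we regard as pairwise disjoint. Let
$P_0=\N$. For $k\ge1$ let $P_k$ be the collection of all nonempty finite
tree-like subsets of $P_0\times\dots\times P_{k-1}$. Put $P=\bigcup_kP_k$.

A \emph{thread} is a set $\{a_0,a_1,\dots\}$ with $a_k\in P_k$ and
$$
(a_0,\dots,a_{k-1})\in a_k\qquad\text{for all }k\ge1 .
$$
Let $\A$ be the closure of the set of threads in $\{0,1\}^P$. Each member of
$\A$ meets each level in at most one point.

\begin{lem}\label{l:VC}
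The family $\A$ shatters no set of three points.
\end{lem}

\begin{proof}
On finite sets $\A$ has the same traces as the set of threads. Let a thread
contain $a\in P_i$, $b\in P_j$ and $c\in P_k$, where $i<j<k$. Consider a second
thread which contains $b$ and $c$. The initial $k$-tuples of the two threads
belong to the tree-like set $c$ and agree in coordinate $j$. So the second
thread contains $a$, and $\{b,c\}$ is not a trace on $\{a,b,c\}$.
\end{proof}

For $a\in P$ define a continuous function on $\A$ by $\hat a(A)=\ch_A(a)$, and
let
$$
R=\cls\{\hat a: a\in P\}\subset\{0,1\}^{\A}.
$$
By Lemma \ref{l:VC} there is no independent sequence among the functions
$\hat a$. So $R$ is a separable Rosenthal compactum, by \cite{Ro,BFT}.

\begin{thm}\label{t:R}
No first countable compact space can be mapped continuously onto $R$.
\end{thm}

\begin{proof}
Let $L$ be compact and first countable, and let $\psi\colon L\to R$ be a
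continuous surjection. For $a\in P$ choose $\tilde a\in L$ with
$\psi(\tilde a)=\hat a$. We construct infinite tree-like sets
$S_k\subset P_0\times\dots\times P_k$ and points $z_k\in L$ such that:
\begin{enumerate}
\item[(a)] every neighborhood of $z_k$ contains $\tilde a_k$ for all but
finitely many $(a_0,\dots,a_k)\in S_k$;
\item[(b)] if $k\ge1$ and $(a_0,\dots,a_k)\in S_k$, then $(a_0,\dots,a_{k-1})$
belongs to $S_{k-1}$ and to $a_k$;
\item[(c)] for $k\ge1$, each member of $S_{k-1}$ has infinitely many extensions
in $S_k$.
\end{enumerate}
Since $L$ is sequentially compact, we can choose $S_0$ and $z_0$. Given
$S_{k-1}$, list it without repetitions as $\tau_1,\tau_2,\dots$. The sets
$c_j=\{\tau_1,\dots,\tau_j\}$ are distinct points of $P_k$. Choose an infinite
set $I$ of indices along which $\tilde c_j$ converges, and call the limit
$z_k$. Choose pairwise disjoint infinite sets $I_m\subset\{j\in I: j\ge m\}$,
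and put
$$
S_k=\{(\tau_m,c_j):\ m\ge1,\ j\in I_m\}.
$$
Distinct members of $S_k$ have distinct last coordinates, so $S_k$ is
tree-like. Conditions (a)--(c) are clear.

A member of $\A$ meets $P_k$ at most once. So the functions $\hat c_j$ tend to
zero pointwise, and $\psi(z_k)=0$; the same holds for $k=0$. Let $z$ be a
cluster point of the sequence $(z_k)$. Then $\psi(z)=0$. Take a decreasing base
$(V_i)$ of open neighborhoods of $z$, and $k_1<k_2<\cdots$ with
$z_{k_i}\in V_i$.

By (a) and (c) we can choose $a_0,a_1,\dots$ one after another so that
$(a_0,\dots,a_k)\in S_k$ for all $k$ and $\tilde a_{k_i}\in V_i$ for all $i$.
Then $\tilde a_{k_i}\to z$, and therefore $\hat a_{k_i}\to0$ pointwise on $\A$.
But $A=\{a_0,a_1,\dots\}$ is a thread by (b), and $\hat a_{k_i}(A)=1$ for every
$i$. This is a contradiction.
\end{proof}

\section{A null Toeplitz system with no
\texorpdfstring{\tone{}}{tame1} extension}\label{s:Toep}

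\begin{thm}\label{t:Toep}
There is a null (hence tame) minimal Toeplitz subshift $X\subset\{0,1\}^\Z$
such that neither $E(X)$ nor its minimal left ideal $M$ is a continuous image
of a first countable compact space. In particular, no extension of $X$ has a
first countable enveloping semigroup.
\end{thm}

We code an odometer by a semi-cocycle. This is a standard source of Toeplitz
systems \cite{D}, and it has been used in connection with tameness in
\cite{FK,FKY,GM}. Our task is to build the family $\A$ into the coding while
keeping its translates under control. We do this with Sidon sets.

Enumerate $P=\{b_0,b_1,\dots\}$, and write $A|n=A\cap\{b_0,\dots,b_n\}$ for
$A\in\A$. Choose distinct odd primes $p_n$ and injections
$$
\gamma_n\colon\{A|n: A\in\A\}\to\Z/p_n\Z
$$
whose ranges are \emph{Sidon sets}: a nonzero element is the difference of at
most one ordered pair from the range. Distinct powers of $2$ will do when $p_n$
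is large. Let $H=\prod_{n\ge0}\Z/p_n\Z$, and write $h|n=(h_0,\dots,h_n)$ for
$h\in H$. Define a continuous map $\gamma\colon\A\to H$ by
$\gamma(A)=(\gamma_n(A|n))_n$, and clopen sets
$$
C_n=\{h\in H:\ h|n=\gamma(A)|n\text{ for some $A\in\A$ with }b_n\in A\}.
$$
Since $A|n$ and $\gamma(A)|n$ determine each other,
\begin{equation}\label{code}
\gamma(A)\in C_n\iff b_n\in A .
\end{equation}

\begin{lem}\label{l:transl}
The family $\C=\{C_n+g: n\ge0,\ g\in H\}$ is a VC class.
\end{lem}

\begin{proof}
Let $F\subset H$ have $N$ points. We bound the number of traces
$S=F\cap(C_n+g)$ by a polynomial in $N$.

If all points of $S$ agree in the coordinates $0,\dots,n$, then $S$ is empty or
is the trace of a cylinder. Any two cylinders over initial segments are nested
or disjoint, so there are at most $2N$ such traces.

For the other traces fix $h,h'\in F$. Call $(n,g)$ \emph{admissible} if
$h|n\ne h'|n$ and there are $A,A'\in\A$ with
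$$
(h-g)|n=\gamma(A)|n,\qquad (h'-g)|n=\gamma(A')|n .
$$
Each remaining trace comes from a pair $(n,g)$ which is admissible for some
$h,h'$. For an admissible pair we have $A|n\ne A'|n$, and so
$$
h_n-h'_n=\gamma_n(A|n)-\gamma_n(A'|n)\ne0 .
$$
By the Sidon property this determines $A|n$, and hence $g|n$. If $(n,g)$ and
$(n',g')$ are admissible and $n\le n'$, then $(n,g')$ is admissible too, so
$g|n=g'|n$. Thus there is $g^*\in H$, depending only on $h$ and $h'$, with
$g|n=g^*|n$ for all admissible $(n,g)$. For these pairs $C_n+g=C_n+g^*$.

For $f\in F$ consider the integers $n$ such that $(f-g^*)|n=\gamma(A)|n$ for
some $A\in\A$. They form an initial segment $\{n: n<\ell_f\}$, where
$0\le\ell_f\le\infty$. By compactness of $\A$, a single $A_f\in\A$ serves for
all of them. By \eqref{code},
$$
F\cap(C_n+g^*)=\{f\in F: n<\ell_f\}\cap\{f\in F: b_n\in A_f\}.
$$
As $n$ varies, the first set on the right takes at most $N+1$ values. The
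second takes polynomially many, by Lemma \ref{l:VC} and (F5). Finally, there
are at most $N^2$ choices of $h,h'$.
\end{proof}

Let $G=H\times\Z_2$. It is an odometer with generator
$\theta=((1,1,\dots),1)$. Let $\nu$ be the $2$-adic valuation, and put
$$
W=\{(h,z)\in G:\ z\ne0,\ h\in C_{\nu(z)}\}.
$$
The function $\ch_W$ is locally constant off $H\times\{0\}$. For $g$ in the
$\theta$-invariant set $G_0=H\times(\Z_2\setminus\Z)$ define
$$
\xi_g(k)=\ch_W(g+k\theta)\qquad(k\in\Z).
$$
The open subgroups of $G$ have finite index and form a base at $0$, so each
$\xi_g$ is a Toeplitz sequence. The map $g\mapsto\xi_g$ is continuous and
equivariant on $G_0$, where all orbits are dense. Hence the sequences $\xi_g$
have a common orbit closure $X$. Like every Toeplitz subshift, $X$ is minimal
and almost automorphic \cite{D}.

\begin{lem}\label{l:null}
The subshift $X$ is null.
\end{lem}

\begin{proof}
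Fix $N$ integers $k_i$ and write $k_i\theta=(h_i,z_i)$. Every pattern of $X$ on
these integers has the form $(\ch_W(h+h_i,z+z_i))_{i\le N}$ with
$(h,z)\in G_0$. By (F5) and (F6) it suffices to bound the number of such
patterns by a polynomial in $N$.

Given $(h,z)$, choose $j$ for which $n=\nu(z+z_j)$ is largest, and let
$I=\{i:\nu(z_i-z_j)<n\}$. There are at most $N(N+1)$ possibilities for $(j,I)$.
Fix one of them.

For $i\in I$ we have $\nu(z+z_i)=\nu(z_i-z_j)$. So on $I$ the pattern records
which of the fixed sets $C_{\nu(z_i-z_j)}-h_i\in\C$ contain $h$. For
$i\notin I$ we have $\nu(z+z_i)=n$. So off $I$ the pattern records which of the
fixed points $h_i$ lie in $C_n-h\in\C$. By Lemma \ref{l:transl} and (F5), each
of the two parts takes polynomially many values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Toep}]
Fix $z_*\in\Z_2\setminus\Z$. For $A\in\A$ put $x_A=\xi_{(\gamma(A),z_*)}\in X$,
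and define a continuous map
$$
\Phi\colon E(X)\to\{0,1\}^{\A},\qquad \Phi(p)(A)=(px_A)(0).
$$
A minimal left ideal of $\beta\Z$ is mapped onto $G$ by
$q\mapsto\lim_{k\to q}k\theta$, and onto $M$ by the canonical map
$\beta\Z\to E(X)$. Given $n$, choose $q$ in such an ideal with
$\lim_{k\to q}k\theta=(0,2^n-z_*)$, and let $p\in M$ be its image. The function
$\ch_W$ is continuous at $(\gamma(A),2^n)$, so by \eqref{code}
$$
\Phi(p)(A)=\lim_{k\to q}\ch_W\bigl((\gamma(A),z_*)+k\theta\bigr)
=\ch_W(\gamma(A),2^n)=\ch_A(b_n).
$$
Thus $\Phi(p)=\hat b_n$. Since $\Phi(M)$ is compact, it contains $R$.

Suppose that $\phi$ maps a first countable compact space continuously onto $M$
or onto $E(X)$. Then $(\Phi\phi)^{-1}(R)$ is a first countable compact space
which is mapped onto $R$, contrary to Theorem \ref{t:R}. The last assertion
follows, because the enveloping semigroup of any extension of $X$ maps
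continuously onto $E(X)$.
\end{proof}

\begin{remark}
By Theorem \ref{t:Toep} and Example \ref{e:odd}(3), nullness does not fit into
the hierarchy, even for minimal cascades. It does not follow from \ttwo{}, and
it does not imply being a factor of a \tone{} system.
\end{remark}

\section{Are the \texorpdfstring{$G_\delta$}{G-delta}-points of a Rosenthal
compactum comeager?}\label{s:Bour}

It is noted in \cite[Section 4]{GM} that the two Sorgenfrey circles which make
up the minimal left ideal of a Sturmian system are badly non-measurable. A
category version of this holds for all almost automorphic systems.

\begin{prop}\label{p:cat}
Let $(X,T)$ be almost automorphic and let $w\in J$. Then $wM$ is non-meager in
every nonempty open subset of $M$.
\end{prop}

\begin{proof}
Let $F\subset M$ be closed and nowhere dense. For each nonempty open
$B\subset K$ the set $M_B\setminus F$ is open and nonempty, so by Lemma
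\ref{l:M}(3) it contains a whole fiber. Hence the image of $F$ in $K$, which is
closed, is nowhere dense. It follows that meager subsets of $M$ have meager
images in $K$.

A nonempty open set $O\subset M$ contains some $M_B$ with $B$ open and
nonempty. The image of $wM\cap O$ then contains $B$, which is not meager.
\end{proof}

\begin{thm}\label{t:Bour}
Let $M$ be the minimal left ideal from Theorem \ref{t:Toep}. Then $M$ is a
separable Rosenthal compactum. Both the set of its $G_\delta$-points and the
complement of this set are non-meager in every nonempty open subset of $M$. In
particular, the set of $G_\delta$-points is not comeager and does not have the
Baire property.
\end{thm}

\begin{proof}
The space $M$ is closed in the Rosenthal compactum $E(X)$, and every
$\Z$-orbit is dense in it. By Bourgain's theorem \cite{Bour} it has a
$G_\delta$-point. By Theorem \ref{t:Toep} it is not first countable, so it also
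has a point which is not $G_\delta$.

By Lemma \ref{l:M}(2) the sets $wM$, $w\in J$, are the orbits of a group of
homeomorphisms of $M$. So there are $u,v\in J$ such that every point of $uM$ is
a $G_\delta$-point of $M$, while no point of $vM$ is. Now apply Proposition
\ref{p:cat}. For the last assertion, recall that a non-meager set with the
Baire property is comeager in some nonempty open set.
\end{proof}

\begin{cor}\label{c:groups}
With $u,v$ as above, the group $uM$ is first countable and the group $vM$ is
not. Hence they are not homeomorphic.
\end{cor}

\begin{proof}
Both groups are dense in $M$, by Proposition \ref{p:cat}. In a regular space, a
point of a dense subspace has a countable local base in the subspace iff it has
one in the whole space.
\end{proof}

\begin{remark}
According to \cite[Section 1]{GM}, van Mill had shown that the Baire property
can fail for general compact spaces; it was the Rosenthal case that remained
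open. Note also that Theorem \ref{t:Bour} concerns $M$. We make no claim about
the corresponding question for the whole enveloping semigroup
\cite[Question 1.5]{GM}.
\end{remark}

\section{Some further questions}

\begin{question}
Is there a dynamical description of the factors of \tone{} systems? By Theorem
\ref{t:Toep} and the projective actions, they form a class strictly between the
\tone{} systems and the tame ones.
\end{question}

\begin{question}
Which minimal proximal tame systems have a \emph{minimal} \tone{} extension?
Does the boundary action of every non-elementary hyperbolic group have one?
By Theorem \ref{t:prox} such an extension cannot itself be proximal.
\end{question}

\begin{question}
Are the $G_\delta$-points comeager in every \emph{convex} Rosenthal compactum?
\end{question}

\end{document}
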